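\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Exp}{{\sf E}}
\newcommand{\Hyp}{{\sf H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ccab}{\mathcal{C}_{\alpha,\beta}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
\large\bf SECOND-ORDER OPTIMAL SEQUENTIAL TESTS\\ AND DETECTION RULES FOR QUANTUM STATES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quotation}
\small
\noindent{\it Abstract:} We study sequential tests between two quantum states, $\sigma$ and $\rho$, when the copies may be stored and measured in any way. The smallest expected number of copies was known to first order. We determine it up to a bounded term. If the states are invertible and do not commute, its value under $\rho$ is
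$(|\log\alpha|+\frac12\log|\log\alpha|)/D(\rho\|\sigma)+O(1)$,
where $\alpha$ is the type-I error probability. The symmetric formula holds under $\sigma$, and one test attains both. The iterated logarithm is absent for commuting states, and its coefficient depends neither on the states nor on the dimension. We also show that the minimax delay in quickest detection of a change from $\sigma$ to $\rho$ is
$(\log\gamma+\frac12\log\log\gamma)/D(\rho\|\sigma)+O(1)$,
where $\gamma$ is the mean time to false alarm. The procedures are based on a weighted mixture of operators. The lower bounds show that non-commutativity turns a simple alternative into a composite one.

\medskip
\noindent{\it Key words and phrases:} Asymptotic optimality, Mixture-based tests, Quantum hypothesis testing, Quantum relative entropy, Quickest change detection.
\end{quotation}

\section{Introduction}

Let a source emit independent copies of a finite-dimensional quantum system, all in the same unknown state. The state is either $\sigma$ (hypothesis $\Hyp_0$) or $\rho$ (hypothesis $\Hyp_1$). A statistician requests copies one at a time, keeps them in a quantum memory, and after each arrival may perform any measurement on everything received so far. A \emph{sequential test} $\delta=(T,d_T)$ stops after $T$ copies and accepts $\Hyp_{d_T}$. With $\Pro_i$ and $\Exp_i$ denoting probability and expectation under $\Hyp_i$, the problem is to minimize $\Exp_0[T]$ and $\Exp_1[T]$ over
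\[
\ccab=\{\delta:\ \Pro_0(d_T=1)\le\alpha\ \text{ and }\ \Pro_1(d_T=0)\le\beta\}.
\]
The relevant information numbers are the quantum relative entropies
\[
I_1=D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma),\qquad I_0=D(\sigma\|\rho).
\]

If $\rho$ and $\sigma$ commute, the problem is classical. The sequential probability ratio test is then optimal \citep{WW}, and it needs $|\log\alpha|/I_1+O(1)$ observations on average under $\Hyp_1$. For general states, \citet{MV} gave the lower bound $|\log\alpha|/I_1+O(1)$ over all strategies with quantum memory. \citet{LTT} showed that adaptive measurements on long blocks attain this bound and its counterpart under $\Hyp_0$ simultaneously, up to factors $1+o(1)$.

The situation is similar in quickest detection, where the state switches from $\sigma$ to $\rho$ at an unknown time. \citet{FHC} proved that the minimax delay is $(1+o(1))\log\gamma/I_1$ when the mean time to false alarm is at least $\gamma$. Later work extends these first-order results to infinite dimensions \citep{JGB} and to composite hypotheses \citep{Gro,SPJ}. Much finer expansions are available for a fixed number of copies \citep{Li,TH,CL}. To our knowledge, the second-order term has not been found in either sequential problem. In particular, it was not known whether the classical $O(1)$ remainder can be attained for non-commuting states.

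In this paper we answer both questions. For non-commuting states we prove that
\begin{equation}\label{main}
I_1\inf_{\delta\in\ccab}\Exp_1[T]=|\log\alpha|+\tfrac12\log|\log\alpha|+O(1),
\end{equation}
that the symmetric formula holds under $\Hyp_0$, and that a single test attains both. In the detection problem, $I_1$ times the minimax delay equals $\log\gamma+\frac12\log\log\gamma+O(1)$. Thus the known upper and lower bounds are both improved, and the new bounds differ by a bounded number of copies.

Our approach has a parallel in the work of \citet{FT} on classical tests against $K$ alternatives. They threshold a weighted sum of likelihood ratios. Each alternative pays the logarithm of its inverse weight, which is about $\log K$ for balanced weights, and averaging over the alternatives shows that this price cannot be avoided. For a one-parameter family of alternatives the corresponding price is $\frac12\log|\log\alpha|$ \citep{PS,Po78}.

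Although our hypotheses are simple, a similar mechanism produces \eqref{main}. For the upper bound, we note that the natural measurements for different sample sizes are incompatible. We treat them as competing alternatives and combine them in a weighted sum of operators, in which about $\sqrt{|\log\alpha|}$ terms matter. For the lower bound, we show that a test for $\rho$ must also pay for the rotated states $\sigma^{is}\rho\,\sigma^{-is}$. About $\sqrt{|\log\alpha|}$ of these are distinguishable, unless $\rho$ commutes with $\sigma$.

We borrow several other tools. The terms of the mixture are built from vectors introduced by \citet{Li}, and are analyzed with the distributions of \citet{NS}. The interpolation argument in Lemma~\ref{L:wald} is a scalar, optionally stopped version of the one used for recoverability inequalities by \citet{Wi}, \citet{Ju} and \citet{SBT}.

Section~\ref{s:not} sets up the model and defines the procedures, and Section~\ref{s:oc} bounds their operating characteristics. Section~\ref{s:opt} proves the lower bounds and the optimality theorems. Section~\ref{s:w} discusses the weights, and Section~\ref{s:con} concludes.

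\section{Notation, Assumptions and Procedures}\label{s:not}

Throughout, $\rho\ne\sigma$ and $\sigma$ is invertible. Powers and logarithms of a singular state are taken on its support. We write $\rho_n=\rho^{\otimes n}$ and $\sigma_n=\sigma^{\otimes n}$, and we identify an operator $A$ on some of the copies with $A\otimes\id$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The following conditions are imposed only where stated:

\medskip
\noindent(A1) $\rho$ is invertible, and $\alpha,\beta\to0$ with $|\log\alpha|/|\log\beta|$ bounded away from $0$ and $\infty$;

\smallskip
\noindent(A2) $\rho\sigma\ne\sigma\rho$.

\medskip
\noindent Positive constants $c,C$ may change from line to line. They depend only on $\rho$, $\sigma$ and, for two-sided tests, on the bounds in (A1).

\subsection{Quantum stopping rules}

A \emph{stopping rule} $T$ is a sequence of operators
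\[
\id=\Gamma_0\ge\Gamma_1\ge\Gamma_2\ge\dots\ge0,
\]
where $\Gamma_n$ acts on the first $n$ copies. If these copies are in the state $\omega$, then $T>n$ has probability $\tr\omega\Gamma_n$. A \emph{test} also specifies a splitting $\Gamma_{n-1}-\Gamma_n=Q_{n,0}+Q_{n,1}$ into positive semidefinite operators on the first $n$ copies, where $Q_{n,j}$ corresponds to the event $\{T=n,d_T=j\}$.

Every physical strategy, however adaptive or randomized, defines such operators, because the probability of an event decided by time $n$ is a positive linear function of the state of the first $n$ copies. Conversely, given the operators, apply at time $n$ the instrument with Kraus operators
\begin{equation}\label{kraus}
\Gamma_n^{1/2}\Gamma_{n-1}^{-1/2},\qquad Q_{n,0}^{1/2}\Gamma_{n-1}^{-1/2},\qquad Q_{n,1}^{1/2}\Gamma_{n-1}^{-1/2},
\end{equation}
with inverses taken on the support. The first $n$ ``continue'' operators multiply to $\Gamma_n^{1/2}$, so this strategy has the prescribed probabilities.

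In the detection problem, $\Pro^{(\nu)}$ and $\Exp^{(\nu)}$ refer to the case where the first $\nu\ge0$ copies are in the state $\sigma$ and all later ones are in the state $\rho$. Thus $\Pro^{(0)}=\Pro_1$, while $\Pro_0$ describes the absence of a change. Following \citet{Po85}, we minimize
\[
\cJ(T)=\sup_{\nu:\,\Pro_0(T>\nu)>0}\Exp^{(\nu)}[T-\nu\mid T>\nu]
\qquad\text{over}\qquad
\mathcal{C}_\gamma=\{T:\Exp_0[T]\ge\gamma\}.
\]

\subsection{An auxiliary random walk}

Fix spectral decompositions $\rho=\sum_a r_a|a\rangle\langle a|$ and $\sigma=\sum_b s_b|b\rangle\langle b|$. Draw $(a,b)$ with probability $r_a|\langle b|a\rangle|^2$ and set $\xi=\log(r_a/s_b)$. Let $Z_n$ be the sum of $n$ independent copies of $\xi$, and use $\PP$ and $\EE$ for this classical walk. Then $|\xi|\le\xi^*$ for a constant $\xi^*$, and
\[
\EE[\xi]=I_1,\qquad \kappa:=\EE[e^{-\xi/2}]=\tr\rho^{1/2}\sigma^{1/2}\in(0,1).
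\]
Jensen's inequality gives $|\log\kappa|\le I_1/2$. For a threshold $x\ge1$, put
\begin{equation}\label{weights}
n_x=\frac{x}{I_1},\qquad h(x)=\Bigl\lceil\frac{2x}{|\log\kappa|}\Bigr\rceil,\qquad
w_n=\frac{x^{-1/2}}{1+(n-n_x)^2/x},
\end{equation}
and
\[
e_n=\EE[e^{-Z_n};Z_n\ge x],\qquad u_n=\PP(Z_n<x)+w_n .
\]

\subsection{The mixture rule, the test and the detection rule}

Let $a$ and $b$ now index the product eigenbases of $\rho_n$ and $\sigma_n$, with eigenvalues $r_a$ and $s_b$. Define
\begin{equation}\label{mix}
X_n=\sum_{a,b:\ r_a\ge e^xs_b}\langle b|a\rangle\,|b\rangle\langle a|,\qquad
\Lambda_n=\sum_{l=1}^n\frac{X_lX_l^\dagger}{w_l},\qquad
\Gamma_n=(\id+\Lambda_n)^{-1}.
\end{equation}
The operators $\Lambda_n$ increase, and inversion reverses the operator order. Hence \eqref{mix} defines a stopping rule, even though the summands need not commute. We call it the \emph{mixture rule} $M_x$. It is one-sided: stopping is evidence for $\Hyp_1$.

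To define a two-sided test, let $\rho$ be invertible and take thresholds $x_0,x_1$. Let $M^1=M_{x_1}$, and let $M^0$ be the rule with threshold $x_0$ and the roles of $\rho$ and $\sigma$ exchanged. Write $\xi_1^*,\xi_0^*$ for the bounds on the two increments, and set
\[
m=\lfloor\min\{x_0/\xi_0^*,\,x_1/\xi_1^*\}\rfloor,\qquad N=h(\max\{x_0,x_1\})\ge m .
\]
Fix a Hermitian single-copy operator $A$ with $\tr\rho A=0$ and $\tr\sigma A=\pi/2$. Let $\bar A=m^{-1}\sum_{j\le m}A_j$, where $A_j$ is $A$ on copy $j$. The test $\delta^*=(T^*,d^*)$ has three steps.
\begin{enumerate}
\item Measure the first $m$ copies with the Kraus operators $F_1=\cos\bar A$ and $F_0=\sin\bar A$. Call the outcome $j$.
\item Feed these $m$ systems, followed by fresh copies, to $M^j$. If it stops by time $N$, accept $\Hyp_j$.
\item Otherwise, take $N$ new copies and apply to them alone the fixed-sample test that minimizes the sum of the error probabilities.
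\end{enumerate}
The sum of the errors in step (3) is at most $\tr\rho_N^{1/2}\sigma_N^{1/2}=\kappa^N$ \citep{Au}.

Finally, we define the detection rule $R_x$. Let $B=h(x)^2$, and draw $\zeta$ uniformly from $\{1,\dots,B\}$. Divide time into the blocks $(0,\zeta]$, $(\zeta,\zeta+B]$, $(\zeta+B,\zeta+2B],\dots$, and clear the memory at the end of each block. In the block that starts after time $a$, use at time $n$ the continuation operator
\begin{equation}\label{SR}
\Bigl(\id+\sum_{j=a}^{n-1}\Lambda^{[j]}_{n-j}\Bigr)^{-1},
\end{equation}
where $\Lambda_l^{[j]}$ is $\Lambda_l$ acting on copies $j+1,\dots,j+l$. The sum over $j$ plays the role of the Shiryaev--Roberts statistic.

\section{Asymptotic Bounds for the Operating Characteristics}\label{s:oc}

\subsection{The mixture rule}

We need one lemma on the random walk and one on operators.

\begin{lemma}\label{L:rw}
For all $x\ge1$,
\[
{\rm(a)}\ \sum_{n\ge0}u_n\le\frac{x}{I_1}+C;\qquad
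{\rm(b)}\ \sum_{n\ge1}\frac{e_n}{w_n}\le Cx^{1/2}e^{-x};\qquad
{\rm(c)}\ u_n\le Cx^{-3/2}\ \text{ for }n\ge h(x).
\]
\end{lemma}

\begin{proof}
Let $\tau=\inf\{n:Z_n\ge x\}$, so that $x\le Z_\tau\le x+\xi^*$. Wald's identities give $I_1\EE[\tau]\le x+\xi^*$ and $\EE[(Z_\tau-I_1\tau)^2]=\mathrm{Var}(\xi)\,\EE[\tau]$. Hence $\EE[(\tau-n_x)^2]\le Cx$. The walk $Z'_j=Z_{\tau+j}-Z_\tau$ is independent of $\tau$, and $\EE[e^{-Z_j'/2}]=\kappa^j$.

(a) If $Z_{\tau+j}<x$, then $Z'_j<0$, which has probability at most $\kappa^j$. Therefore $\sum_n\PP(Z_n<x)\le\EE[\tau]+(1-\kappa)^{-1}$. Comparison with an integral gives $\sum_nw_n\le\pi+1$.

(b) Only the times $n=\tau+j$, $j\ge0$, contribute. On $\{Z_n\ge x\}$ we have $e^{-(Z_n-x)}\le e^{-(Z_n-x)/2}\le e^{-Z_j'/2}$. Thus
\[
e^x\sum_n\Bigl(1+\frac{(n-n_x)^2}{x}\Bigr)e_n
\le\sum_{j\ge0}\kappa^j\Bigl(1+\frac{2\EE[(\tau-n_x)^2]+2j^2}{x}\Bigr)\le C .
\]

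(c) For $n\ge h(x)$, Markov's inequality gives $\PP(Z_n<x)\le e^{x/2}\kappa^n\le e^{-3x/2}$. Also $n\ge4n_x$, so $w_n\le x^{1/2}/n_x^2$.
\end{proof}

The next inequality is a form of the variational bound for parallel sums \citep{AD}.

\begin{lemma}\label{L:op}
For every square matrix $X$ and every $w>0$,
\[
(\id+w^{-1}XX^\dagger)^{-1}\le(\id-X)^\dagger(\id-X)+w\id .
\]
\end{lemma}

\begin{proof}
Consider the block row $G=[\,\id,\ w^{-1/2}X\,]$, for which $GG^\dagger=\id+w^{-1}XX^\dagger$. Any vector $v$ equals $Gv'$ with $v'=((\id-X)v,\,w^{1/2}v)$. Since $G^\dagger(GG^\dagger)^{-1}G$ is an orthogonal projection,
\[
\langle v,(GG^\dagger)^{-1}v\rangle\le\|v'\|^2=\|(\id-X)v\|^2+w\|v\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{T:one}
For all $x\ge1$ and $n\ge0$,
\begin{equation}\label{one}
\Pro_0(M_x<\infty)\le\tr\nolimits^{*}\!\Lambda:=\sup_l\tr\sigma_l\Lambda_l\le Cx^{1/2}e^{-x},\qquad
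\Pro_1(M_x>n)\le u_n .
\end{equation}
In particular, $\Exp_1[M_x]\le x/I_1+C$.
\end{theorem}

\begin{proof}
The vector $X_n|a\rangle$ is the projection of $|a\rangle$ onto the span of those $|b\rangle$ with $r_a\ge e^xs_b$. Summing over $a$, we get
\[
\tr\sigma_nX_nX_n^\dagger=\sum_{r_a\ge e^xs_b}s_b|\langle b|a\rangle|^2=e_n
\]
and
\[
\tr\rho_n(\id-X_n)^\dagger(\id-X_n)=\sum_{r_a<e^xs_b}r_a|\langle b|a\rangle|^2=\PP(Z_n<x).
\]
Since $\id-\Gamma_n\le\Lambda_n$, we have $\Pro_0(M_x\le n)\le\tr\sigma_n\Lambda_n=\sum_{l\le n}e_l/w_l$. Lemma~\ref{L:rw}(b) gives the first claim. For $n\ge1$ we have $\Gamma_n\le(\id+w_n^{-1}X_nX_n^\dagger)^{-1}$, so Lemma~\ref{L:op} gives $\tr\rho_n\Gamma_n\le u_n$. For $n=0$ this is trivial. The last claim follows from Lemma~\ref{L:rw}(a).
\end{proof}

\subsection{The two-sided test}

Step (1) of $\delta^*$ selects the right one-sided rule with probability $1-O(1/m)$. It also changes the exponentially small error probabilities by only a constant factor, which a bound in trace norm alone would not guarantee.

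\begin{theorem}\label{T:two}
Let $\rho$ be invertible, and let $x_0,x_1\to\infty$ with $x_0/x_1$ bounded away from $0$ and $\infty$. Then
\[
\Pro_0(d^*=1)\le Cx_1^{1/2}e^{-x_1},\qquad \Pro_1(d^*=0)\le Cx_0^{1/2}e^{-x_0},
\]
and $\Exp_i[T^*]\le x_i/I_i+C$ for $i=0,1$.
\end{theorem}

\begin{proof}
Since $F_0=\cos(\pi/2-\bar A)$, replacing $A$ by $\pi/2-A$ exchanges the roles of the hypotheses. It is therefore enough to bound $\Pro_0(d^*=1)$ and $\Exp_1[T^*]$. Below, $\Gamma_n$ and $u_n$ refer to $M^1$.

We have $e^{\pm i\bar A}=(e^{\pm iA/m})^{\otimes m}$, and so
\[
\|\sigma_m^{-1/2}e^{\pm i\bar A}\sigma_m^{1/2}\|
=\bigl\|\exp(\pm i\sigma^{-1/2}A\sigma^{1/2}/m)\bigr\|^m\le\exp\|\sigma^{-1/2}A\sigma^{1/2}\| .
\]
Hence $\|\sigma_m^{-1/2}F_1\sigma_m^{1/2}\|\le C$, that is, $F_1\sigma_mF_1\le C^2\sigma_m$. Consequently
\[
\Pro_0(d^*=1)\le\tr[(F_1\sigma_mF_1\otimes\sigma_{N-m})(\id-\Gamma_N)]+\kappa^N
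\le C^2\,\Pro_0(M_{x_1}<\infty)+e^{-2x_1},
\]
and Theorem~\ref{T:one} gives the error bound.

In the state $\rho_m$, the observable $\bar A$ is an average of $m$ independent, bounded, centered variables. Therefore
\[
\tr\rho_mF_0^2\le\tr\rho_m\bar A^2\le C/m
\]
and
\[
\|F_1\rho_mF_1-\rho_m\|_1\le2\|(\id-F_1)\rho_m^{1/2}\|_2\le(\tr\rho_m\bar A^4)^{1/2}\le C/m .
\]
It follows from \eqref{one} that $\Pro_1(T^*>n)\le u_{n\wedge N}+C/m$ for $n\ge m$. For $n<m$ we have $Z_n\le n\xi_1^*<x_1$, so $u_n\ge1$. Since $T^*\le2N$,
\[
\Exp_1[T^*]\le\sum_{n\ge0}u_n+Nu_N+CN/m .
\]
The ratio $N/m$ is bounded, and Lemma~\ref{L:rw}(a),(c) completes the proof.
\end{proof}

\subsection{The detection rule}

\begin{theorem}\label{T:det}
For all large $x$, $\ \Exp_0[R_x]\ge cx^{-1/2}e^x\ $ and $\ \cJ(R_x)\le x/I_1+C$.
\end{theorem}

\begin{proof}
Let $\varepsilon=Cx^{1/2}e^{-x}$ be the bound in \eqref{one}, and let $\eta=B\varepsilon=O(x^{5/2}e^{-x})$. Under $\Pro_0$, a block that is entered produces an alarm with probability at most $\eta$. This follows from \eqref{SR} and the inequality $\id-(\id+\Lambda)^{-1}\le\Lambda$. Given $\zeta$, the blocks are independent, and all except the first have length $B$. Hence
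\[
\Exp_0[R_x]\ge B\Bigl(\frac{1-\eta}{\eta}-1\Bigr)=\frac1\varepsilon-2B,
\]
which proves the first claim.

Fix $\nu$, and let $\nu+V$ be the end of the block that contains time $\nu+1$. Then $V$ is uniform on $\{1,\dots,B\}$. Let $p\ge1-\eta$ be the $\Pro_0$-probability of passing a full block, and let $l=\lfloor\nu/B\rfloor$. For every value of $\zeta$,
\[
(1-\eta)^2p^{\,l}\le\Pro_0(R_x>\nu\mid\zeta)\le p^{\,l-1}.
\]
For large $x$ the two bounds are within a factor $2$ of each other. Thus, given $R_x>\nu$, the event $V<h(x)$ has probability at most $2h(x)/B=2/h(x)$.

At time $\nu+n$, $1\le n\le V$, the operator \eqref{SR} is at most $(\id+\Lambda_n^{[\nu]})^{-1}$. Given that the block is entered, no alarm occurs by time $\nu$ with probability at least $1-\eta$. By Theorem~\ref{T:one},
\[
\Pro^{(\nu)}(R_x>\nu+n\mid R_x>\nu,\zeta)\le u_n/(1-\eta),\qquad0\le n\le V .
\]
So the conditional expected time spent in this block after $\nu$ is at most $x/I_1+C$. The block is passed without an alarm with conditional probability at most $2/h(x)+Cx^{-3/2}\le C/x$.

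Each later block contains only copies of $\rho$. It takes expected time at most $x/I_1+C$, and is passed with probability at most $u_B\le1/2$. The later blocks therefore add at most $(C/x)\cdot Cx$ to the delay, uniformly in $\nu$.
\end{proof}

\section{Second-Order Optimality Properties}\label{s:opt}

We now show that, under (A2), no strategy can avoid the factor $x^{1/2}$ in these bounds.

\subsection{A Wald inequality for non-commuting states}

Take any rule or test $T$ and truncate it at a time $N$. The result is a measurement with finitely many outcomes $y$. Each outcome has a time $n(y)=T\wedge N$ and an operator $Q_y\ge0$ on the first $n(y)$ copies. The outcome $\{T>N\}$ has $n(y)=N$ and $Q_y=\Gamma_N$. Note that
\begin{equation}\label{tele}
\sum_{y:\,n(y)\ge j}Q_y=\Gamma_{j-1},\qquad1\le j\le N .
\end{equation}
Let $q_y=\tr\sigma_{n(y)}Q_y$, and let $\cE$ be a set of outcomes with $\Pro_0(\cE)\le\varepsilon<1$. Put $\ell_y=1/\varepsilon$ on $\cE$ and $\ell_y=1$ elsewhere, so that
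\begin{equation}\label{ell}
\sum_y\ell_yq_y\le2 .
\end{equation}
For $0\le k<N$, let $\omega_{k,n}$ be the state of the first $n$ copies under $\Pro^{(k)}$, and define
\[
f_k(z)=\sum_y\ell_y^{z/2}\,\tr\bigl[Q_y\,\sigma_{n(y)}^{z/2}\,\omega_{k,n(y)}^{1-z/2}\bigr].
\]
This is a finite linear combination of functions $e^{tz}$ with $t$ real. It is therefore entire, and bounded on the strip $0\le\operatorname{Re}z\le1$.

We use the following result of \citet{Hi}; see also \citet[Lemma 1.3.8]{Gr}. If $f$ is bounded and continuous on this strip and holomorphic inside it, then for $0<\theta<1$,
\begin{equation}\label{hirsch}
\log|f(\theta)|\le\int_{\mathbb R}\bigl[(1-\theta)\varphi_{1-\theta}(t)\log|f(it)|+\theta\varphi_\theta(t)\log|f(1+it)|\bigr]dt .
\end{equation}
Here $\varphi_\theta(t)=\sin(\pi\theta)/[2\theta(\cosh\pi t+\cos\pi\theta)]$ is a probability density. As $\theta\to0$, it converges in $L^1$ to the density $\varphi(t)=\pi/[2(\cosh\pi t+1)]$.

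\begin{lemma}\label{L:wald}
For $0\le k<N$,
\[
I_1\,\Exp^{(k)}[(T\wedge N-k)^+]\ge\Pro^{(k)}(\cE)\,|\log\varepsilon|-\log\int\varphi(t)\,|f_k(1+it)|^2dt .
\]
\end{lemma}

\begin{proof}
Clearly $f_k(0)=1$. The operator $\sigma_n^{z/2}\omega_{k,n}^{1-z/2}$ is a tensor product. Its first $k\wedge n$ factors equal $\sigma$. Each remaining factor has value $\rho$ at $z=0$, and derivative $\Delta=\frac12(\log\sigma-\log\rho)\rho$ there, with $\tr\Delta=-I_1/2$.

Collect the terms of $f_k'(0)$ in which factor $j>k$ is differentiated. They come from the outcomes with $n(y)\ge j$. Extend each of them to $N$ copies by tensoring with copies of $\rho$. By \eqref{tele}, their sum is
\[
\tr[\Gamma_{j-1}\,\omega_{k,j-1}]\,\tr\Delta=-\tfrac12I_1\Pro^{(k)}(T\ge j).
\]
Adding the derivative of $\ell_y^{z/2}$, we obtain
\begin{equation}\label{deriv}
2f_k'(0)=\Pro^{(k)}(\cE)\,|\log\varepsilon|-I_1\,\Exp^{(k)}[(T\wedge N-k)^+].
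\end{equation}

Next we show that $|f_k(it)|\le1$. Let $\omega'_y$ and $\sigma'_y$ be the parts of $\omega_{k,N}$ and $\sigma_N$ on the copies after $n(y)$, and set
\[
\Omega=\sum_y\ell_y^{it/2}\,Q_y\otimes(\omega_y')^{it/2}(\sigma'_y)^{-it/2}.
\]
The second tensor factors are contractions, so
$|\langle v,\Omega v'\rangle|\le\sum_y\|Q_y^{1/2}v\|\,\|Q_y^{1/2}v'\|\le\|v\|\,\|v'\|$.
Moreover, $f_k(it)=\tr[\Omega\,\sigma_N^{it/2}\omega_{k,N}^{1-it/2}]$, because the copies after $n(y)$ contribute the factor $\tr\omega_y'=1$. The operator $\sigma_N^{it/2}\omega_{k,N}^{1-it/2}$ has trace norm $1$, so $|f_k(it)|\le1$.

Now \eqref{hirsch} and Jensen's inequality give
\[
\frac2\theta\log|f_k(\theta)|\le\log\int\varphi_\theta(t)\,|f_k(1+it)|^2dt .
\]
Let $\theta\to0$ and use \eqref{deriv}.
\end{proof}

The next lemma contains the averaging over alternatives. It counts $K$ possible change points and, for each of them, about $\sqrt m$ distinguishable rotations of $\rho$.

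\begin{lemma}\label{L:avg}
Under {\rm(A2)} there is a constant $C$ such that, for all $T$, $\cE$, $\varepsilon$ as above and all positive integers $K,m$ with $K+m\le N$,
\[
\frac1K\sum_{k=0}^{K-1}\int\varphi(t)\,|f_k(1+it)|^2dt\le\frac{C}{K\sqrt m}+4\max_{0\le k<K}\Pro^{(k)}(T<k+m).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an observable that detects the change and the rotation.}
Let $\rho(s)=\sigma^{is/2}\rho\,\sigma^{-is/2}$. Its derivative at $0$ is the Hermitian operator $\dot\rho=\frac i2[\log\sigma,\rho]$, which is nonzero by (A2). Also $\tr\rho\dot\rho=\tr\sigma\dot\rho=0$. Put $Y=\dot\rho+\rho-\sigma$ and $\mu(s)=\tr\rho(s)Y$. Then
\[
\mu'(0)=\tr\dot\rho^2>0,\qquad\mu(0)-\tr\sigma Y=\tr(\rho-\sigma)^2>0 .
\]
After subtracting a multiple of $\id$ from $Y$, we can therefore find $g,t_0>0$ such that
\begin{equation}\label{mu}
\tr\sigma Y\le-g,\qquad\text{and}\qquad\mu(s)\ge g,\quad\mu'(s)\ge g\quad\text{for }0\le s\le t_0 .
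\end{equation}

\emph{Step 2: penalty operators.}
Let $Y_j$ be $Y$ on copy $j$. These operators commute, so functions of them can be handled as random variables. Let $S_j=Y_1+\dots+Y_j$, with $S_0=0$. Let $\hat k_n$ be the smallest minimizer of $S_j$ over $0\le j\le n$, and let $\bar Y_k=(S_{k+m}-S_k)/m$. For $k+m\le n\le N$ and $0\le s<t_0$, define on the first $n$ copies
\[
H_{k,n,s}=\bigl(1+(k-\hat k_n)^2\bigr)\bigl(1+m(\bar Y_k-\mu(s))^2\bigr).
\]
For any real $v$, \eqref{mu} gives $\int_0^{t_0}(1+m(v-\mu(s))^2)^{-1}ds\le\pi/(g\sqrt m)$. Summing over $k$, we obtain
\begin{equation}\label{kraft}
\sum_{k=0}^{n-m}\int_0^{t_0}H_{k,n,s}^{-1}\,ds\le\frac{C}{\sqrt m}\,\id .
\end{equation}

Let $W_k=\max\{|j-k|:0\le j\le N,\ S_j\le S_k\}$. Then $|k-\hat k_n|\le W_k$, so
\[
H_{k,n,s}\le\bar H_{k,s}:=(1+W_k^2)\bigl(1+m(\bar Y_k-\mu(s))^2\bigr)\qquad\text{for all }n .
\]
In the state $\sigma_k\otimes\rho(s)^{\otimes(N-k)}$ the $Y_j$ are independent and bounded. Their means are at most $-g$ for $j\le k$, and equal to $\mu(s)\ge g$ for $j>k$. By Hoeffding's inequality, $S_j\le S_k$ has probability at most $e^{-c|j-k|}$. Hence $W_k$ has a uniformly bounded fourth moment, and so does $\sqrt m(\bar Y_k-\mu(s))$. The Cauchy--Schwarz inequality yields
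\begin{equation}\label{small}
\tr\bigl[(\sigma_k\otimes\rho(s)^{\otimes(N-k)})\,\bar H_{k,s}\bigr]\le C .
\end{equation}

\emph{Step 3: a bound for fixed $k$ and $t$.}
Write $t=lt_0+s$ with $l\in\mathbb Z$ and $0\le s<t_0$. Let $U_t$ apply $\sigma^{it/2}$ to every copy. For an outcome $y$ with $n=n(y)$, abbreviate $\omega=\omega_{k,n}$. For any positive definite $G_y$ on the first $n$ copies, the trace in $f_k(1+it)$ equals
\[
\tr\Bigl[\bigl(Q_y^{1/2}\sigma_n^{1/2}U_t\,G_y^{-1/2}\bigr)\bigl(G_y^{1/2}\omega^{(1-it)/2}Q_y^{1/2}\bigr)\Bigr].
\]
Its modulus is at most $\sqrt{a_yb_y}$, where
\[
a_y=\tr\bigl[\sigma_n^{1/2}Q_y\sigma_n^{1/2}\,U_tG_y^{-1}U_t^\dagger\bigr],\qquad
b_y=\tr\bigl[Q_y\,\omega^{(1+it)/2}G_y\,\omega^{(1-it)/2}\bigr].
\]

Call $y$ \emph{early} if $n(y)<k+m$, and \emph{late} otherwise. For early $y$, take $G_y=\id$. Then $a_y=q_y$, and $b_y$ is the $\Pro^{(k)}$-probability of $y$. By \eqref{ell} and Cauchy--Schwarz, the early terms contribute at most $(2\Pro^{(k)}(T<k+m))^{1/2}$ to $|f_k(1+it)|$.

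For late $y$, take $G_y=U_s^\dagger H_{k,n,s}U_s$. The value of $b_y$ is unchanged if $\omega$ is replaced by $\omega_{k,N}$. On $N$ copies we have $G_y\le U_s^\dagger\bar H_{k,s}U_s$, and the right side does not depend on $y$. Since $\sum_yQ_y=\id$, \eqref{small} gives
\[
\sum_{y\ \rm late}b_y\le\tr\bigl[U_s\,\omega_{k,N}U_s^\dagger\,\bar H_{k,s}\bigr]\le C .
\]
Another application of Cauchy--Schwarz now shows that
\begin{equation}\label{fk}
|f_k(1+it)|^2\le4\Pro^{(k)}(T<k+m)+C\sum_{y:\,n(y)\ge k+m}\ell_y\,a_y(k,t),
\end{equation}
where
\[
a_y(k,t)=\tr\bigl[U_{lt_0}^\dagger\sigma_n^{1/2}Q_y\sigma_n^{1/2}U_{lt_0}\;H_{k,n,s}^{-1}\bigr].
\]

\emph{Step 4: averaging.}
The operator multiplying $H_{k,n,s}^{-1}$ in the last trace is positive semidefinite, has trace $q_y$, and depends on neither $k$ nor $s$. Let $\bar\varphi_l$ be the maximum of $\varphi$ on $[lt_0,(l+1)t_0]$. Then $\sum_l\bar\varphi_l<\infty$, and \eqref{kraft} gives
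\[
\sum_{k=0}^{n(y)-m}\int\varphi(t)\,a_y(k,t)\,dt\le\sum_l\bar\varphi_l\,\frac{Cq_y}{\sqrt m}\le\frac{Cq_y}{\sqrt m}.
\]
Integrate \eqref{fk} against $\varphi$, average over $k$, and use \eqref{ell}.
\end{proof}

Averaging Lemma~\ref{L:wald} over $k$, and using the concavity of the logarithm and Lemma~\ref{L:avg}, we arrive at
\begin{multline}\label{key}
\frac1K\sum_{k=0}^{K-1}\Bigl(I_1\Exp^{(k)}[(T-k)^+]-\Pro^{(k)}(\cE)\,|\log\varepsilon|\Bigr)\\
\ge-\log\Bigl(\frac{C}{K\sqrt m}+4\max_{0\le k<K}\Pro^{(k)}(T<k+m)\Bigr).
\end{multline}
To control the last probability we use $\lambda=\|\sigma^{-1}\|>1$, for which $\rho\le\lambda\sigma$.

\subsection{Second-order optimality of the test}

\begin{theorem}\label{T:test}
Suppose that {\rm(A2)} holds.

\noindent{\rm(a)} If $\alpha$ is small enough and $0\le\beta\le|\log\alpha|^{-1/2}$, every test in $\ccab$ satisfies
\begin{equation}\label{LB}
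I_1\Exp_1[T]\ge(1-\beta)|\log\alpha|+\tfrac12\log|\log\alpha|-C .
\end{equation}

\noindent{\rm(b)} If {\rm(A1)} also holds, then
\begin{align*}
I_1\inf_{\delta\in\ccab}\Exp_1[T]&=|\log\alpha|+\tfrac12\log|\log\alpha|+O(1),\\
I_0\inf_{\delta\in\ccab}\Exp_0[T]&=|\log\beta|+\tfrac12\log|\log\beta|+O(1).
\end{align*}
Moreover, for a large enough constant $c_0$, the test $\delta^*$ with
\[
x_1=|\log\alpha|+\tfrac12\log|\log\alpha|+c_0,\qquad x_0=|\log\beta|+\tfrac12\log|\log\beta|+c_0
\]
belongs to $\ccab$ for small $\alpha,\beta$, and attains both infima up to $O(1)$.
\end{theorem}

\begin{proof}
(a) We may assume that $\Exp_1[T]<\infty$, so that $\Pro_1(d_T=1)\ge1-\beta$. Let $m=\lfloor|\log\alpha|/(2\log\lambda)\rfloor$. The event $\{T<m,d_T=1\}$ is decided by the first $m$ copies, and $\rho_m\le\lambda^m\sigma_m$. Hence
\[
\Pro_1(T<m)\le\beta+\lambda^m\alpha\le\beta+\alpha^{1/2}\le C/\sqrt m .
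\]
Apply \eqref{key} with $K=1$, $\varepsilon=\alpha$ and $\cE=\{T\le N,d_T=1\}$. This gives
\[
I_1\Exp_1[T]\ge\Pro_1(T\le N,d_T=1)\,|\log\alpha|+\tfrac12\log m-C .
\]
Letting $N\to\infty$ proves \eqref{LB}.

(b) Under (A1), $\beta|\log\alpha|\to0$ and $\alpha|\log\beta|\to0$. The lower bounds therefore follow from (a) and from (a) with the hypotheses exchanged. With the stated thresholds, Theorem~\ref{T:two} bounds the error probabilities of $\delta^*$ by $Ce^{-c_0}\alpha$ and $Ce^{-c_0}\beta$ for small $\alpha,\beta$. The same theorem gives the matching upper bounds on $\Exp_i[T^*]$.
\end{proof}

\begin{remark}
The case $\beta=0$ of \eqref{LB}, together with Theorem~\ref{T:one}, shows that the mixture rule is optimal up to $O(1)$ among tests of power one. Here $\rho$ may be singular, and in particular pure.
\end{remark}

\citet{LTT} fix the expected sample size and find the best error exponents. In that formulation we obtain the error probabilities up to constant factors.

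\begin{corollary}
Let $\rho$ be invertible and let {\rm(A2)} hold. For all large $n$, there is a test with $\max_i\Exp_i[T]\le n$ and
\[
\Pro_0(d_T=1)\le C\sqrt n\,e^{-nI_1},\qquad\Pro_1(d_T=0)\le C\sqrt n\,e^{-nI_0}.
\]
Conversely, every test with $\max_i\Exp_i[T]\le n$ and both error probabilities at most $1/n$ satisfies the reverse inequalities, with a constant $c>0$ in place of $C$.
\end{corollary}

\begin{proof}
For the first claim, take $x_i=I_i(n-C)$ in Theorem~\ref{T:two}. For the second, suppose that $\Pro_0(d_T=1)\le\alpha:=c\sqrt n\,e^{-nI_1}$, and apply \eqref{LB} with $\beta=1/n$. For large $n$ we get $nI_1\ge nI_1-\log c-C$ with $C$ independent of $c$. This is false if $c$ is small. The other error probability is treated in the same way.
\end{proof}

\subsection{Second-order minimaxity of the detection rule}

\begin{theorem}\label{T:qcd}
Suppose that {\rm(A2)} holds. As $\gamma\to\infty$,
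\[
I_1\inf_{T\in\mathcal C_\gamma}\cJ(T)=\log\gamma+\tfrac12\log\log\gamma+O(1).
\]
For a large enough constant $c_0$, the rule $R_x$ with $x=\log\gamma+\frac12\log\log\gamma+c_0$ belongs to $\mathcal C_\gamma$ for large $\gamma$, and attains the infimum up to $O(1)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{T:det}. For the lower bound, let $L=\log\gamma$ and take $T\in\mathcal C_\gamma$. We may assume that $\cJ:=\cJ(T)\le2L/I_1$. Set
\[
K=\lceil L^2\rceil,\qquad N=2K,\qquad\varepsilon=N/\gamma,\qquad m=\lfloor L/(2\log\lambda)\rfloor .
\]
As in \citet{Lai}, there is $\nu$ with $\Pro_0(T>\nu)>0$ and $\Pro_0(T\le\nu+N\mid T>\nu)\le\varepsilon$. Indeed, otherwise $\Pro_0(T>jN)<(1-\varepsilon)^j$ for all $j\ge1$, which gives $\Exp_0[T]<N/\varepsilon=\gamma$.

Define a stopping rule $T'$ on the copies after $\nu$ by the partial traces
\[
\Gamma_n'=\tr_{1,\dots,\nu}\bigl[\sigma_\nu^{1/2}\,\Gamma_{\nu+n}\,\sigma_\nu^{1/2}\bigr]\big/\Pro_0(T>\nu).
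\]
The law of $T'$ under $\Pro^{(k)}$ is the law of $T-\nu$ under $\Pro^{(\nu+k)}$ given $T>\nu$, and similarly under $\Pro_0$. Hence $\Exp^{(k)}[(T'-k)^+]\le\cJ$ for all $k$, and the event $\cE=\{T'\le N\}$ has $\Pro_0(\cE)\le\varepsilon$.

For $k<K$, Markov's inequality gives $\Pro^{(k)}(\cE)\ge1-\cJ/K$. For large $\gamma$ we have $K+m\le N$ and
\[
\Pro^{(k)}(T'<k+m)\le\lambda^m\,\Pro_0(T'<k+m)\le N\gamma^{-1/2}\le\frac1{K\sqrt m}.
\]
Applying \eqref{key} to $T'$, we obtain
\[
I_1\cJ\ge\Bigl(1-\frac{\cJ}{K}\Bigr)(L-\log N)+\log K+\tfrac12\log m-C .
\]
Since $\cJ L/K$ is bounded and $N=2K$, the right side is at least $L+\frac12\log L-C$.
\end{proof}

\begin{remark}
\citet{FHC} also consider the criterion of \citet{Lo}, which maximizes the conditional delay over the measurement outcomes recorded before the change. That criterion is at least $\cJ(T)$. It equals $\cJ(T)$ when the rule is implemented by \eqref{kraus}, because the only outcome before an alarm is then ``continue''. Implementing $R_x$ in this way, with its operators averaged over $\zeta$, shows that Theorem~\ref{T:qcd} holds for both criteria.
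\end{remark}

\section{How to Select the Weights?}\label{s:w}

With arbitrary positive weights in \eqref{mix}, the proof of Theorem~\ref{T:one} gives
\[
\Pro_0(M_x<\infty)\le\sum_n\frac{e_n}{w_n},\qquad\Exp_1[M_x]\le\frac{x}{I_1}+C+\sum_nw_n .
\]
The weights thus act as a prior distribution on the sample size. If they sum to one, the Cauchy--Schwarz inequality shows that the first bound is smallest when $w_n\propto\sqrt{e_n}$. The explicit weights \eqref{weights} spread their mass over about $K=\sqrt x$ sample sizes near $n_x$. They cost $\log K=\frac12\log x$, just as $K$ balanced alternatives do in \citet{FT}. Weights that ignore the location of $n_x$ give a weaker guarantee. For example, $w_n=n^{-2}$ leads to the bound $Cx^2e^{-x}$, and hence to the coefficient $2$ in place of $\frac12$. By Theorem~\ref{T:test}, for non-commuting states no weights, and no other strategy, can improve on \eqref{weights} by more than a bounded number of copies.

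\section{Conclusion}\label{s:con}

We have found the optimal expected sample size in sequential testing of two quantum states, and the minimax delay in detecting a change between them, up to bounded terms. In both problems, non-commutativity costs half an iterated logarithm. This is the price that a classical statistician pays for one unknown real parameter, and here the parameter is the angle $s$ in $\sigma^{is}\rho\,\sigma^{-is}$. We have not identified the constant terms. Our procedures also store a number of copies that grows with $|\log\alpha|$ or $\log\gamma$, and we do not know how small the quantum memory can be made without changing the second-order term.

\end{document}
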